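\documentclass[12pt]{article}
\usepackage{a4, latexsym, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\normalfont}
  {\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}

\title{An elementary proof of Gao's theorem with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an abelian group of order $n$ and let $A$ be a non-empty set of
integers. Call a sequence $x_1\cdots x_l$ in $G$ an $A$-weighted zero-sum
sequence if $a_1x_1+\cdots+a_lx_l=0$ for some $a_1,\ldots,a_l\in A$. Let
$D_A(G)$ be the least length that forces a non-empty subsequence of this kind,
and let $E_A(G)$ be the least length that forces one with exactly $n$ terms.
The identity $E_A(G)=D_A(G)+n-1$ was proved by Yuan and Zeng for cyclic groups,
and by Grynkiewicz, Marchan and Ordaz in general, both times by means of the
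DeVos--Goddyn--Mohar theorem. We give a short proof, valid for all $G$ and $A$,
which uses neither that theorem nor Kneser's. It assumes only the basic facts
about finite abelian groups.
\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $n$. Every sufficiently long sequence in
$G$ contains a non-empty subsequence with sum zero, and even one with exactly
$n$ terms. The least lengths that guarantee these two conclusions are the
Davenport constant $D(G)$ and the constant $E(G)$, respectively. Gao \cite{ga96}
showed that each determines the other.

\begin{theorem}
Every abelian group $G$ of order $n$ satisfies $E(G)=D(G)+n-1$.
\end{theorem}

Now fix a non-empty set $A\subseteq\mathbb{Z}$ of weights. A sequence
$x_1\cdots x_l$ in $G$ is an \emph{$A$-weighted zero-sum sequence} if
$\sum_{i=1}^l a_ix_i=0$ for some $a_1,\ldots,a_l\in A$, repetitions being
allowed. Following \cite{ac08,ar06}, we write $D_A(G)$ for the least positive
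integer $k$ such that every sequence of length $k$ in $G$ has a non-empty
$A$-weighted zero-sum subsequence. Requiring the subsequence to have length $n$
defines $E_A(G)$. For $G=\mathbb{Z}/n\mathbb{Z}$ these constants are also
denoted by $D_A(n)$ and $E_A(n)$.

The question whether Theorem 1.1 survives the introduction of weights goes back
to Adhikari and Rath \cite{ar06}, Thangadurai \cite{th07}, Adhikari and Chen
\cite{ac08} and Griffiths \cite{gr08}, who settled special cases. Yuan and Zeng
\cite{yz10} answered it for cyclic groups. They combined the theorem of DeVos,
Goddyn and Mohar \cite{dgm09}, a generalization of Kneser's addition theorem,
with an earlier theorem of their own on zero-sum subsequences of many lengths
and an induction on $n$. Grynkiewicz, Marchan and Ordaz \cite{gmo12} treated all
finite abelian groups and also obtained structural information. Their proof uses
the DeVos--Goddyn--Mohar theorem, Kneser's theorem and a consequence of
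Grynkiewicz's partition theorem. For an extension in which the weights are
homomorphisms, see \cite{zy11} and \cite[Chapter 16]{gr13}.

The purpose of this note is to prove the identity from first principles. We know
of no earlier proof for arbitrary $A$, even in the cyclic case, that avoids the
DeVos--Goddyn--Mohar theorem.

\begin{theorem}
Let $G$ be an abelian group of order $n$ and let $A\subseteq\mathbb{Z}$ be
non-empty. Then $E_A(G)=D_A(G)+n-1$. In particular, $E_A(n)=D_A(n)+n-1$.
\end{theorem}

The proof sets aside some terms whose weighted sums fill a subgroup $H$, and
then runs Gao's argument modulo $H$ on the other terms. The closest earlier work
is \cite{gmo12}, where one already finds the plan of filling a subgroup and
finishing in the quotient, the threshold $|M|+D_A(G)-1$ used below, and the use
of the greatest common divisor of the differences of the weights; see also
\cite{ac08} for the case in which this divisor is prime to $n$. What we add is
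the Claim in Section 3. It fills $H$ greedily, with blocks whose length is
chosen so that the other terms may still be translated afterwards. This takes
the place of the deep addition theorems.

All groups are written additively, and $[1,t]=\{1,\ldots,t\}$. A sequence is
written $S=x_1\cdots x_t$ and has length $|S|=t$. A subsequence is obtained by
choosing a subset of the indices, and is \emph{zero-sum} if its terms add up to
$0$. The empty subsequence is zero-sum. For subsets $X,Y$ of a group,
$X+Y=\{x+y: x\in X,\ y\in Y\}$.

\section{Lemmas}

The three lemmas of this section do not involve weights, and we claim no novelty
for them. We include their proofs so that the whole argument is on the page. The
first is a form of Scherk's theorem \cite{sc55}, proved by the usual transform.

\begin{lemma}
Let $B_1,\ldots,B_h$ be subsets of a finite abelian group $K$, each containing
$0$, with $\sum_{j=1}^h(|B_j|-1)\geq|K|$. Then $b_1+\cdots+b_h=0$ for some
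$b_j\in B_j$, not all zero.
\end{lemma}

\begin{proof}
For given $K$ and $h$, take a counterexample with $|B_1|$ as large as possible.
Since $|B_1|-1<|K|$, one of the other sets, say $B_2$, contains an element
$b\neq0$. Then $-b\notin B_1$, so $0$ lies in $B_1$ but not in $B_1+b$. These
two sets have the same size, so $e+b\notin B_1$ for some $e\in B_1$. Put
$$Q=\{y\in B_2: e+y\notin B_1\}.$$
We have $b\in Q$ and $0\notin Q$.

Replace $B_1$ by $B_1\cup(e+Q)$ and $B_2$ by $B_2\setminus Q$. All the sets
still contain $0$, their total size is unchanged, and the first has grown. Hence
the new sets admit a non-trivial solution of $b_1+\cdots+b_h=0$. The original
sets do not, so $b_1=e+y$ with $y\in Q$. But $b_2\in B_2\setminus Q$ gives
$e+b_2\in B_1$, and therefore
$$(e+b_2)+y+b_3+\cdots+b_h=0$$
is a solution in the original sets. It is non-trivial because $y\neq0$, a
contradiction.
\end{proof}

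The next lemma isolates the idea behind Theorem 1.1: collect short zero-sum
subsequences and pad with zeros (see \cite{ga96}, and compare \cite{ha07}).

\begin{lemma}
Let $T$ be a sequence in an abelian group $K$ of order $q$, and suppose that no
element occurs in $T$ more often than $0$. Then $T$ has a zero-sum subsequence
of length $u$ for every integer $u$ with $0\leq u\leq|T|-q+1$.
\end{lemma}

\begin{proof}
Let $0$ occur $h$ times. Among the zero-sum subsequences that consist of
non-zero terms and have length at most $u$, let $T_0$ be a longest one. If
$|T_0|+h\geq u$, we add $u-|T_0|$ zeros to $T_0$ and are done.

Otherwise the number of non-zero terms outside $T_0$ is
$$|T|-h-|T_0|\geq|T|-u+1\geq q.$$
No value occurs more than $h$ times, so we can distribute these terms among $h$
sets without putting two equal terms in the same set. Adjoin $0$ to each set. By
Lemma 2.1, some non-empty collection of at most $h$ of these terms has sum zero.
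Adding it to $T_0$ gives a longer zero-sum subsequence of non-zero terms, of
length at most $|T_0|+h<u$. This contradicts the choice of $T_0$.
\end{proof}

The Erd\H{o}s--Ginzburg--Ziv theorem \cite{egz61} follows at once.

\begin{lemma}
Every sequence of length $2q-1$ in an abelian group of order $q$ has a zero-sum
subsequence of length $q$.
\end{lemma}

\begin{proof}
Subtract a most frequent element from every term. This changes no sum of $q$
terms, and Lemma 2.2 applies with $u=q$.
\end{proof}

\section{Proof of Theorem 1.2}

\begin{proof}
Put $D=D_A(G)$. Take a sequence of length $D-1$ with no non-empty $A$-weighted
zero-sum subsequence, and append $n-1$ zeros. The result has no $A$-weighted
zero-sum subsequence of length $n$, so $E_A(G)\geq D+n-1$.

For the upper bound, let $S=x_1\cdots x_t$ be a sequence in $G$ with
$t=D+n-1$. For $I\subseteq[1,t]$ put
$$W(I)=\Big\{\sum_{i\in I}a_ix_i:\ a_i\in A\Big\},$$
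so that $W(\emptyset)=\{0\}$, and $W(I\cup I')=W(I)+W(I')$ when $I$ and $I'$ are
disjoint. We must find a set of $n$ indices $I$ with $0\in W(I)$.

Fix $a\in A$, and let $d$ be the greatest common divisor of the differences
$a'-a$ with $a'\in A$ (so $d=0$ if $|A|=1$). For every subgroup $L$ of $G$ and
every $x\in G$,
\begin{equation}\label{eq:d}
dx\in L\quad\Longleftrightarrow\quad
a'x\equiv ax\pmod L\ \mbox{ for all }a'\in A.
\end{equation}

Choose a subgroup $M$ of $G$ that is minimal subject to containing at least
$|M|+D-1$ terms of $S$. This is possible because $G$ itself qualifies. Put
$$J=\{i\in[1,t]: x_i\in M\},\qquad H=\{dx: x\in M\},\qquad q=|M/H|.$$
Then $q$ divides $n$. By (\ref{eq:d}), all weights act alike on $M$ modulo $H$:
\begin{equation}\label{eq:alike}
a'x\equiv ax\pmod H\qquad(a'\in A,\ x\in M).
\end{equation}

\medskip
\noindent{\bf Claim.} {\it There is a set $C\subseteq J$ such that $W(C)=H$,
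$q$ divides $|C|$, and $|C|\leq|M|-q$.}
\medskip

Consider the sets $C\subseteq J$ for which
\begin{equation}\label{eq:C}
W(C)\subseteq H,\qquad q\mbox{ divides }|C|,\qquad |C|\leq q(|W(C)|-1).
\end{equation}
The empty set is one of them. Choose one for which $X=W(C)$ has the most
elements. As $q|H|=|M|$, it is enough to show that $X=H$.

Suppose that $X\neq H$, and let $L=\{z\in H: X+z=X\}$. The set $H\setminus X$ is
a non-empty union of cosets of the subgroup $L$, so $|X|+|L|\leq|H|$.
Multiplication by $d$ maps $M$ onto $H$ with a kernel of order $q$. Hence
$$M'=\{x\in M: dx\in L\}$$
is a subgroup of order $q|L|<|M|$. By the minimality of $M$, it contains at most
$q|L|+D-2$ terms of $S$. The number of $i\in J\setminus C$ with $x_i\notin M'$
is therefore at least
$$(q|H|+D-1)-(q|L|+D-2)-q(|X|-1)\geq q+1.$$
Also $|J\setminus C|\geq q|H|-q(|X|-1)\geq2q$. So we can select $2q-1$ indices
in $J\setminus C$, at least $q$ of which have $x_i\notin M'$. By Lemma 2.3,
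applied in $M/H$, some set $P$ of $q$ selected indices satisfies
$\sum_{i\in P}x_i\in H$. Thus $W(P)\subseteq H$ by (\ref{eq:alike}).

At most $q-1$ selected indices have $x_i\in M'$, so $dx_j\notin L$ for some
$j\in P$. By (\ref{eq:d}), changing the weight of $x_j$ produces elements
$w,w'\in W(P)$ with $w-w'\notin L$. Then $X+w\neq X+w'$, and so
$$|W(C\cup P)|=|X+W(P)|\geq|X|+1.$$
Since $|C\cup P|=|C|+q\leq q|X|$, the set $C\cup P$ satisfies (\ref{eq:C}). This
contradicts the choice of $C$ and proves the Claim.

\medskip
Take $C$ as in the Claim and put $N=J\setminus C$, so that $|N|\geq q+D-1$.
Choose $g\in M$ such that the coset $g+H$ contains $x_i$ for as many $i\in N$ as
possible, and put $y_i=x_i-g$ for all $i\in[1,t]$. Let
$U\subseteq[1,t]\setminus C$ be a largest set for which there are weights
$a_i\in A$ with
$$\sum_{i\in U}a_iy_i\in H,$$
and fix such weights. By the definition of $D$, at most $D-1$ indices lie
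outside $C\cup U$, for otherwise $U$ could be enlarged. Write their number as
$D-1-u$ with $u\geq0$. Then
$$|C|+|U|=n+u\qquad\mbox{and}\qquad|N\cap U|\geq|N|-(D-1-u)\geq q+u.$$

Being largest, $U$ also contains every $i\in N$ with $y_i\in H$. By the choice
of $g$, the zero element of $M/H$ is therefore a most frequent value among the
cosets $y_i+H$ with $i\in N\cap U$. Lemma 2.2 now gives a set
$V\subseteq N\cap U$ with $|V|=u$ and $\sum_{i\in V}y_i\in H$.

Let $I=U\setminus V$. Then $|I|=n-|C|$ is divisible by $q$, so $|I|g\in H$.
Applying (\ref{eq:alike}) to $g$ and to the $y_i$ with $i\in V$, we obtain
\begin{align*}
\sum_{i\in I}a_ix_i
&=\sum_{i\in U}a_iy_i-\sum_{i\in V}a_iy_i+\sum_{i\in I}a_ig\\
&\equiv\sum_{i\in U}a_iy_i-a\sum_{i\in V}y_i+a|I|g\equiv0\pmod H.
\end{align*}
Since $W(C)=H$, the negative of this sum belongs to $W(C)$. Hence
$0\in W(C\cup I)$, and $|C\cup I|=n$, as required.
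\end{proof}

\end{document}
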